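# Functions with positive real part in several variables are generically extreme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudin asked for the extreme points of the set of normalized holomorphic functions with positive real part on the polydisk. The same problem is open for the ball. We prove that on both domains, in every dimension $d\ge2$, the extreme points form a dense $G_\delta$. We also characterize the extreme points on the polydisk whose Cayley transform is rational inner, and we disprove both assertions of Knese's conjecture about them.

## 1. Introduction

Let $\Omega$ be the polydisk $\mathbb D^d$ or the unit ball $\mathbb B\subset\mathbb C^d$, and put
$$\mathcal P(\Omega)=\{f\in\operatorname{Hol}(\Omega):\ \operatorname{Re}f>0,\ f(0)=1\}.$$
This convex set is compact for locally uniform convergence. The map $\varphi\mapsto(1+\varphi)/(1-\varphi)$ identifies it with the set $\mathcal S(\Omega)$ of holomorphic $\varphi:\Omega\to\mathbb D$ with $\varphi(0)=0$. The boundary measures of $\operatorname{Re}\frac{\alpha+\varphi}{\alpha-\varphi}$, $\alpha\in\mathbb T$, are the Clark measures of $\varphi$.

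For $d=1$ the extreme points of $\mathcal P$ form the circle $\{(\alpha+z)/(\alpha-z):\alpha\in\mathbb T\}$. In his 1970 ICM address, Rudin [R2] asked what they are on the polydisk. The problem for the ball is discussed in [R3] and [M2].

### Previous results

- Forelli [F2] proved that the Cayley transform $\varphi$ of an extreme point is irreducible.
- On the ball, Forelli [F1, F3] obtained extreme points from $\varphi=z_1^2+\dots+z_d^2$ and from normalized monomials with positive, relatively prime exponents. See also McDonald [M2].
- On the polydisk, McDonald constructed an extreme point with absolutely continuous boundary measure [M1]. He also showed that a rational inner $\varphi$ generates a finite-dimensional face (see [K, §§1–2]).
- On the bidisk, Knese [K] proved that $(p+\tilde p)/(p-\tilde p)$ is extreme if $p$ is $\mathbb T^2$-saturated and $p-\tilde p$ is irreducible. He conjectured that both conditions are necessary, and proved this in bidegree $(1,1)$. The terms are defined in Section 5.

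These results give special families and necessary conditions. To my knowledge, the closure of the set of extreme points was not known for either domain in any dimension $d\geq 2$.

### New results

**Theorem 1.** *Let $d\ge2$ and let $\Omega=\mathbb D^d$ or $\mathbb B$. The extreme points of $\mathcal P(\Omega)$ form a dense $G_\delta$ subset of $\mathcal P(\Omega)$. Moreover:*

*(a) The extreme points of the form $Q(z)/(1-(z_1\cdots z_d)^N)$, with $Q$ a polynomial and $N\ge1$, are dense in $\mathcal P(\mathbb D^d)$.*

*(b) There is a dense set of $\varphi\in\mathcal S(\mathbb B)$, each holomorphic near $\overline{\mathbb B}$, such that $(\alpha+\varphi)/(\alpha-\varphi)$ is extreme for every $\alpha\in\mathbb T$.*

**Corollary 2.** *Let $d\ge2$.*

*(a) Let $X$ be compact and $k:X\to\mathcal P(\Omega)$ continuous. If every $f\in\mathcal P(\Omega)$ equals $\int_Xk\,d\mu$ for some probability measure $\mu$, then $k$ is onto.*

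*(b) For a dense $G_\delta$ set of $\varphi\in\mathcal S(\mathbb B)$, the function $\varphi$ is inner, all its Clark measures are extreme, and no $m\circ\varphi$ with $m\in\operatorname{Aut}\mathbb D$ is a product of two nonconstant holomorphic functions bounded by $1$.*

Theorem 1 does not list the extreme points. It determines their closure and Baire category, and it shows that they cannot supply a nontrivial Herglotz formula with a compact parameter space. For rational inner $\varphi$ we do obtain a necessary and sufficient condition (Theorem 5). It leads to the following.

**Theorem 3.** *Knese's conjecture is false. There is an extreme point $(p+\tilde p)/(p-\tilde p)$ of $\mathcal P(\mathbb D^2)$ with $p$ not $\mathbb T^2$-saturated, and there is one with $p-\tilde p$ reducible.*

### Method

Anderson, Bergqvist, Bickel, Cima and Sola [ABBCS] compute the Clark measure of a rational inner function from one-variable slices. The measure is a weight on an analytically parametrized unimodular level set, and the zeros of the weight record boundary contact. Related slice decompositions appear in [AD, C].

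We use this idea in reverse, choosing the level set and the contact so that the measure cannot be split. On the polydisk we prescribe a level set and a weight that is nearly extreme on every slice. On the ball we arrange that $|\varphi|=1$ on a real-analytic curve whose complexification lies in no proper analytic subset of $\mathbb B$.

## 2. Preliminaries

Let $\operatorname{Re}f>0$. A holomorphic function $F$ is *dominated* by $f$ if $|\operatorname{Re}F|\le\operatorname{Re}f$. We call $f$ *minimal* if every such $F$ equals $cf+ic'$ with $c,c'$ real.

A function $f\in\mathcal P$ is extreme exactly when it dominates no nonzero $F$ with $F(0)=0$. This is equivalent to minimality. Indeed, if $F$ is dominated by $f$, then
$$\tfrac12\big(F-(\operatorname{Re}F(0))f-i\operatorname{Im}F(0)\big)$$
is dominated by $f$ and vanishes at $0$.

We use two standard facts about a metrizable compact convex set $K$ [P]. Its extreme points form a $G_\delta$. If $K$ is the closed convex hull of a subset $E$, then all extreme points lie in $\overline E$ (Milman's theorem).

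A real measure on $\mathbb T^d$ is *pluriharmonic* if its Fourier coefficients vanish at every index that has both a positive and a negative entry. Let $\mathcal M$ be the set of pluriharmonic probability measures, with the weak* topology. By [R1, Chapter 2], the formula
$$f(z)=1+2\sum_{m\ge0,\ m\neq0}\hat\mu(m)z^m \tag{1}$$
defines an affine homeomorphism $\mathcal M\to\mathcal P(\mathbb D^d)$. We identify absolutely continuous measures with their densities with respect to normalized Haar measure.

## 3. The polydisk

For $m\in\mathbb Z^d$ and $\varepsilon_0>0$, let $E(m,\varepsilon_0)$ be the set of $\mu\in\mathcal M$ for which some $\nu$ satisfies
$$\mu\pm\nu\in\mathcal M,\qquad|\hat\nu(m)|\ge\varepsilon_0 .$$
These sets are closed by compactness, and countably many of them cover all the non-extreme points. By Baire's theorem it suffices to show that each has empty interior. Suppose that $E(m,\varepsilon_0)$ contains a nonempty open set $O\subset\mathcal M$.

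Write points of $\mathbb T^d$ as $(z,w)\in\mathbb T^{d-1}\times\mathbb T$, and put $Z=z_1\cdots z_{d-1}$. Dilate and truncate the series (1) of an element of $O$, and add a small positive multiple of a high power of $w$. This gives a strictly positive trigonometric polynomial $u\in O$ of the form
$$u(z,w)=\sum_{|k|\le L}u_k(z)w^k,\qquad L\ge1,\qquad u_L\equiv c>0 .$$
Let $A=\max u$ and $n=3L+1$. Fix $\varepsilon>0$ so small that
$$\varepsilon\big(1+2A(1+(A+1)/c)\big)<\varepsilon_0. \tag{2}$$

**Step 1: extreme weights on the slices.** By the Fejér–Riesz theorem, $u(z,w)=|r_z(w)|^2$, where $r_z$ is a polynomial of degree at most $L$ with no zeros in $\overline{\mathbb D}$ and $r_z(0)>0$. The formula for outer functions shows that $r_z$ is continuous in $z$. For $\lambda\in\mathbb T$ define
$$t_{z,\lambda}(w)=u(z,w)+\operatorname{Re}\big(\lambda\bar w^nr_z(w)^2\big)=\tfrac12\big|r_z(w)+\bar\lambda w^n\overline{r_z(w)}\big|^2 .$$
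Then $0\le t_{z,\lambda}\le2A$. The added term has frequencies of modulus between $L+1$ and $n$, so
$$\hat t_{z,\lambda}(0)=u_0(z),\qquad\hat t_{z,\lambda}(L)=c .$$

On $\mathbb T$, the function $w^n\overline{r_z}/r_z$ is a Blaschke product of degree $n$. Hence $t_{z,\lambda}$ has $n$ distinct double zeros on $\mathbb T$. A real trigonometric polynomial $s$ of degree at most $n$ with $|s|\le t_{z,\lambda}$ shares these double zeros, so it is a real multiple of $t_{z,\lambda}$.

Consequently there is $\delta>0$ such that, for all $(z,\lambda)$ and all real trigonometric polynomials $s$ of degree at most $n$,
$$|s|\le t_{z,\lambda}+\delta\quad\Longrightarrow\quad\Big\|s-\frac{\operatorname{Re}\hat s(L)}{c}\,t_{z,\lambda}\Big\|_\infty\le\varepsilon. \tag{3}$$
Otherwise, counterexamples $(z,\lambda,s)$ with $\delta\to0$ would have a convergent subsequence, whose limit contradicts the preceding paragraph.

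**Step 2: assembling the slices.** Approximate the coefficients of $(1-\delta')r_z^2$, for small $\delta'>0$, by trigonometric polynomials $q_k(z)$. Since $\min u>0$, this gives $q=\sum_{k=0}^{2L}q_k(z)w^k$ with
$$|q|\le u,\qquad |q-r_z^2|\le\delta\qquad\text{on }\mathbb T^d .$$
Put
$$T=u+\operatorname{Re}\big(\bar Z^M\bar w^nq\big)\ge0 .$$
For large $M$, all exponents in $\bar Z^M\bar w^nq$ are negative, so $T\in\mathcal M$. Also $T\to u$ weak* as $M\to\infty$, because $d\ge2$. Fix a large $M$ with $T\in O$. The polynomial $T$ has degree at most $n$ in $w$, and
$$T(z,\cdot)\le t_z+\delta,\qquad\text{where }t_z:=t_{z,\bar Z^M}. \tag{4}$$

**Step 3: placing the weight on a level set.** Let $\sigma_N$ be the Haar probability measure of the group $\{Z^Nw^n=1\}$. It is a Clark measure of the monomial $Z^Nw^n$. (Rudin uses such subgroup measures in [R1, §2.4].) Its Fourier transform is the indicator function of $\mathbb Z\cdot(N,\dots,N,n)$.

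Let $N$ exceed the degree of $T$ in each $z_i$. Translating the spectrum of $T$ by a nonzero multiple of $(N,\dots,N,n)$ moves it into $\pm\mathbb Z_+^d\setminus\{0\}$. Hence $T\sigma_N\in\mathcal M$, and $T\sigma_N\to T$ as $N\to\infty$.

For large $N$ we therefore have $T\sigma_N\in O$. So there is a pluriharmonic $\nu_N$ with
$$|\nu_N|\le T\sigma_N,\qquad\hat\nu_N(0)=0,\qquad|\hat\nu_N(m)|\ge\varepsilon_0 .$$
A subsequence converges weak* to a pluriharmonic measure with a density $Y$, and
$$|Y|\le T,\qquad\hat Y(0)=0,\qquad|\hat Y(m)|\ge\varepsilon_0 .$$
Since $Z^Nw^n=1$ on the support of $\nu_N$,
$$\hat\nu_N(j,k)=\hat\nu_N\big(j-(N,\dots,N),\,k-n\big).$$
The right side vanishes when $k>n$ and $N>j_1$. Thus $\hat Y(j,k)=0$ for $|k|>n$. For almost every $z$, the function $Y(z,\cdot)$ is therefore a real trigonometric polynomial of degree at most $n$.

**Step 4: comparing the slices.** Put
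$$g(z)=\frac1c\int_{\mathbb T}Y(z,w)\bar w^L,\qquad h=\operatorname{Re}g,\qquad h_0=\int_{\mathbb T^{d-1}} h .$$
By (3) and (4),
$$|Y(z,w)-h(z)t_z(w)|\le\varepsilon\quad\text{a.e.} \tag{5}$$
Taking the coefficient of $w^L$ in (5) gives $|\operatorname{Im}g|\le\varepsilon/c$. Since $Y$ is pluriharmonic and $L\ge1$, we have $g\in H^2(\mathbb T^{d-1})$. The real and imaginary parts of such a function have the same variance, so
$$\|h-h_0\|_2\le\varepsilon/c .$$
Integrating (5) gives $|\int hu_0|\le\varepsilon$. As $\int u_0=1$ and $0\le u_0\le A$, it follows that $|h_0|\le\varepsilon+A\varepsilon/c$. By (5) and (2),
$$|\hat Y(m)|\le\|Y\|_2\le\varepsilon+2A\|h\|_2<\varepsilon_0 .$$
This contradiction proves that the extreme points are dense in $\mathcal P(\mathbb D^d)$.

**Proof of Theorem 1(a).** Let $\mathcal M_N$ consist of the measures in $\mathcal M$ supported on $\{(z_1\cdots z_d)^N=1\}$. It is a closed face of $\mathcal M$, so its extreme points are extreme in $\mathcal M$.

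As in Step 3, every trigonometric polynomial in $\mathcal M$ is a limit of elements of $\bigcup_N\mathcal M_N$. So this union is dense. By the Krein–Milman theorem, $\mathcal M$ is the closed convex hull of $\bigcup_N\operatorname{ext}\mathcal M_N$. By Milman's theorem, the closure of this set contains $\operatorname{ext}\mathcal M$, and hence equals $\mathcal M$.

Finally, if $\mu\in\mathcal M_N$, then $\hat\mu$ has period $(N,\dots,N)$. Together with pluriharmonicity and (1), this shows that the coefficient of $z^m$ in $(1-(z_1\cdots z_d)^N)f$ vanishes whenever some $m_i>N$. So that function is a polynomial. ∎

## 4. The ball

Call a holomorphic $\varphi:\mathbb B\to\mathbb D$ *rigid* if $(\alpha+\varphi)/(\alpha-\varphi)$ is minimal for every $\alpha\in\mathbb T$. Rigidity is preserved by automorphisms of $\mathbb B$. It is also preserved by automorphisms of $\mathbb D$, since these permute the Poisson kernels up to positive factors.

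Write $z=(z_1,z')$, $z\cdot w=\sum z_jw_j$, $\nabla=(\partial_1,\dots,\partial_d)$ and $\Psi^*(w)=\overline{\Psi(\bar w)}$. Let $e_1,\dots,e_d$ be the standard basis, and put
$$U=\{|z_1|<4,\ |z'|<1/2\}.$$
Fix $\beta_2,\dots,\beta_d\in(0,1)$ such that $1,\beta_2,\dots,\beta_d$ are linearly independent over $\mathbb Q$. All powers are principal branches.

**Proposition 4.** *Let $\rho<1$, and let $\varepsilon>0$ be sufficiently small in terms of $\rho$ and $d$. Suppose that $\Psi_0$ is holomorphic near $\overline{\mathbb B}\cup U$, with*
$$|\Psi_0-z_1|\le\varepsilon\ \text{ on }U,\qquad|\Psi_0|\le\rho\ \text{ on }\overline{\mathbb B}\setminus U .$$
*For $0<\eta\le\varepsilon$ put*
$$\Psi(z)=\Psi_0(z)+\eta\sum_{j=2}^dz_j(2-z_1)^{1+\beta_j}.$$
*Then $G=\Psi(\mathbb B)$ is bounded by a regular real-analytic Jordan curve, and $(1-O(\varepsilon))\mathbb D\subset G\subset(1+O(\varepsilon))\mathbb D$. If $R:G\to\mathbb D$ is a Riemann map, then $\varphi=R\circ\Psi$ is holomorphic near $\overline{\mathbb B}$ and is rigid.*

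**Proof.** The constants in $O(\varepsilon)$ depend only on $d$. By Cauchy's estimates, $\Psi-z_1$ and its derivatives of order at most two are $O(\varepsilon)$ on
$$U_1=\{|z_1|<7/4,\ |z'|<1/4\}.$$
The same holds for $\Psi^*$.

**Step 1: the contact curve.** For $2/3<|t|<3/2$, consider the equations
$$z=\frac{t\,\nabla\Psi^*(w)}{\kappa},\qquad w=\frac{\nabla\Psi(z)}{t\,\kappa},\qquad\text{where }\kappa=\big(\nabla\Psi(z)\cdot\nabla\Psi^*(w)\big)^{1/2}, \tag{6}$$
on the set where $|z-te_1|\le1/10$ and $|w-t^{-1}e_1|\le1/10$. The right sides equal $(te_1,t^{-1}e_1)+O(\varepsilon)$ and have Lipschitz constant $O(\varepsilon)$. The contraction principle gives a unique solution $(\gamma(t),\omega(t))$. It is holomorphic in $t$ and satisfies
$$\gamma(t)=te_1+O(\varepsilon),\qquad\omega(t)=t^{-1}e_1+O(\varepsilon),\qquad\gamma\cdot\omega=1 .$$
By Cauchy's estimates, $\gamma'=e_1+O(\varepsilon)$ for $3/4\le|t|\le1$.

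Let $|t|=1$, and let $\zeta$ maximize $\operatorname{Re}(\bar t\Psi)$ on $\overline{\mathbb B}$. Testing at $te_1$ shows that the maximum is at least $1-O(\varepsilon)$. Hence $\zeta\in U$ and $\operatorname{Re}(\bar t\zeta_1)\ge1-O(\varepsilon)$, so $|\zeta-te_1|^2=O(\varepsilon)$. In particular $\nabla\Psi(\zeta)\ne0$. Thus $|\zeta|=1$, and the Lagrange condition reads
$$\zeta=t\,\overline{\nabla\Psi(\zeta)}/|\nabla\Psi(\zeta)| .$$
So $(\zeta,\bar\zeta)$ solves (6), and $\zeta=\gamma(t)$. We conclude that $\gamma(\mathbb T)\subset\partial\mathbb B$ and $\Psi(\gamma(\mathbb T))\subset\partial K$, where $K$ is the convex hull of $\Psi(\overline{\mathbb B})$.

Define $\sigma:\overline{\mathbb D}\to\overline{\mathbb B}\cap U_1$ by $\sigma(rt)=r\gamma(t)$ for $0\le r\le1$ and $t\in\mathbb T$. Both $\sigma(x)-xe_1$ and $\Psi(\sigma(x))-x$ have Lipschitz constant $O(\varepsilon)$. So $\Psi\circ\sigma$ embeds $\overline{\mathbb D}$ in the plane.

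Its boundary curve $\Psi\circ\gamma|_{\mathbb T}$ is regular and real-analytic. This curve lies in the Jordan curve $\partial K$, so it is all of $\partial K$. Hence $\Psi(\sigma(\mathbb D))=\operatorname{int}K$. Since $\sigma(\mathbb D)\subset\mathbb B$ and $\Psi$ is open, $G=\operatorname{int}K$. We also obtain a continuous map
$$\tau=\sigma\circ(\Psi\circ\sigma)^{-1}:G\to\mathbb B\cap U_1,\qquad\Psi\circ\tau=\mathrm{id}. \tag{7}$$

By Schwarz reflection, $R$ extends holomorphically across $\partial G$. So $\varphi$ is holomorphic near $\overline{\mathbb B}$, and $\varphi\circ\gamma$ maps $\mathbb T$ bijectively onto $\mathbb T$.

It remains to prove rigidity. Fix $\alpha\in\mathbb T$, let $f=(\alpha+\varphi)/(\alpha-\varphi)$, and let $F$ be dominated by $f$. Let $W$ be any coefficient of the holomorphic two-form $dF\wedge df$.

**Step 2: $W(\gamma(t))=0$ for $3/4<|t|<1$.** Let $z\in\mathbb B\setminus\{0\}$ and $\delta=1-|z|^2$. Let $g$ be holomorphic on $\mathbb B$ with $\operatorname{Re}g\ge0$. The Schwarz lemma on affine discs centered at $z$ gives, for unit vectors $v$,
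$$|\partial_vg(z)|\le4\delta^{-1}\operatorname{Re}g(z),$$
and, if $v$ is Hermitian orthogonal to $z$,
$$|\partial_vg(z)|\le2\delta^{-1/2}\operatorname{Re}g(z).$$
Apply these bounds to $f$ and $f+F$, in an orthonormal basis containing $z/|z|$. Each term of $dF\wedge df=d(f+F)\wedge df$ contains at most one derivative in the direction of $z$. Therefore
$$|W(z)|\le C\,(\operatorname{Re}f(z))^2\,(1-|z|^2)^{-3/2}. \tag{8}$$

For $t\in\mathbb T$ and $3/4\le r\le1$ we have $\partial_r|\gamma(rt)|^2=2r+O(\varepsilon)\ge1$. Thus $1-|\gamma(rt)|^2\ge1-r$, and $W\circ\gamma$ is holomorphic for $3/4<|t|<1$.

Choose a closed arc $J\subset\mathbb T$ on which $\varphi\circ\gamma\ne\alpha$. Then $f\circ\gamma$ is holomorphic near $J$ and purely imaginary on $J$. So $\operatorname{Re}f(\gamma(rt))\le C'(1-r)$ for $t\in J$ and $r$ near $1$. By (8),
$$|W(\gamma(rt))|\le C''(1-r)^{1/2}\qquad(t\in J).$$
The reflection principle and the identity theorem give $W\circ\gamma\equiv0$.

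**Step 3: $W\equiv0$.** We continue the curve to the branch point $w_1=2$, treating the fractional powers as independent variables. For $y=(y_2,\dots,y_d)\in(2\mathbb D)^{d-1}$ put
$$E(w,y)=\nabla\Psi_0^*(w)+\eta\Big(-\sum_{j\ge2}(1+\beta_j)w_jy_j,\ (2-w_1)y_2,\ \dots,\ (2-w_1)y_d\Big).$$
Let $y(s)=\big((2-s)^{\beta_j}\big)_{j\ge2}$. Then $E(w,y(w_1))=\nabla\Psi^*(w)$ on $U_1$. For $|w_1|<3$ and $|w'|<1/4$, the map $E-e_1$ and its first derivatives are $O(\varepsilon)$.

Let $V\subset\mathbb C$ be the open $1/20$-neighborhood of $[5/4,2]$. For $s\in V$, the closed ball $|z-e_1/s|\le1/10$ lies in $\mathbb B\cap U_1$. On this ball consider the equation
$$z=\frac{E(w,y)}{w\cdot E(w,y)},\qquad\text{where }w=\frac{s\,\nabla\Psi(z)}{\partial_1\Psi(z)}. \tag{9}$$
Here $w_1=s$ and $w'=O(\varepsilon)$. The right side of the equation is $e_1/s+O(\varepsilon)$, with Lipschitz constant $O(\varepsilon)$ in $z$. So (9) has a unique solution $z=H(s,y)$, and
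$$H:V\times(2\mathbb D)^{d-1}\to\mathbb B$$
is holomorphic.

*The image of $H$ has interior.* It suffices to show that $H$ is injective where $|s-5/4|<1/20$, because its domain has dimension $d$. Suppose that $H(s,y)=H(\hat s,\hat y)=z$ there. By (9), $z\cdot w=1$ and $w$ is parallel to $\nabla\Psi(z)$. So $z$ determines $w$, and $s=\hat s$.

Then $D=E(w,y)-E(w,\hat y)$ is a multiple of $z$. Since $|z'|\le|z_1|$, we have $|D'|\le|D_1|$. On the other hand,
$$|D'|=\eta\,|2-s|\,|y-\hat y|\ge\tfrac12\eta\,|y-\hat y|,\qquad|D_1|\le2\eta\,|w'|\,|y-\hat y| .$$
As $\eta>0$ and $w'=O(\varepsilon)$, this forces $y=\hat y$.

*The function $W\circ H$ vanishes.* For $t$ near $4/5$, put $s=\omega_1(t)\in V$. By (6), $\gamma(t)$ solves (9) with $y=y(s)$ and $w=\omega(t)$. Hence $\gamma(t)=H(s,y(s))$. These values of $s$ fill an open set, since $\omega_1$ is nonconstant. Step 2 and the identity theorem give
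$$W(H(s,y(s)))=0\qquad\text{on the convex set }V\cap\{\operatorname{Re}s<2\}.$$

Expand $W\circ H$ at $(2,0)$ as $\sum_m c_m(2-s)^{m_1}y_2^{m_2}\cdots y_d^{m_d}$. For small $x>0$ we obtain the absolutely convergent identity
$$\sum_mc_m\,x^{m_1+\beta_2m_2+\dots+\beta_dm_d}=0 .$$
The exponents are distinct, and only finitely many lie below any given bound. If some $c_m$ were nonzero, we could divide by the lowest power that occurs and let $x\to0$, a contradiction. So $W\circ H\equiv0$. Since the image of $H$ has interior, $W\equiv0$.

**Step 4: reduction to one variable.** We have shown that $dF\wedge df=0$, and hence $dF\wedge d\Psi=0$. Let $x\in G$. Near $\tau(x)$ the functions $(\Psi,z')$ are holomorphic coordinates. So $F=g_x\circ\Psi$ there, with $g_x$ holomorphic near $x$. By (7) and the continuity of $\tau$, the function $g=F\circ\tau$ equals $g_x$ near $x$. Thus $g$ is holomorphic on all of $G$, and
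$$|\operatorname{Re}g(R^{-1}(\lambda))|\le\operatorname{Re}\frac{\alpha+\lambda}{\alpha-\lambda}\qquad(\lambda\in\mathbb D).$$
By the one-variable Herglotz theorem, $g\circ R^{-1}(\lambda)=c\frac{\alpha+\lambda}{\alpha-\lambda}+ic'$ with $c,c'$ real. Hence $F=cf+ic'$ near $\tau(x)$, and therefore on $\mathbb B$. ∎

**Proof of Theorem 1(b).** The polynomials $\varphi_0$ with $\varphi_0(0)=0$ and $b:=\max_{\overline{\mathbb B}}|\varphi_0|<1$ are dense in $\mathcal S(\mathbb B)$. Fix one. Since $d\ge2$, its zero set has no compact component, so it meets the sphere. After a unitary change of variables, $\varphi_0(e_d)=0$.

For $-1<a<1$ let
$$A_a(z)=\frac{\big(\sqrt{1-a^2}\,z_1,\ \dots,\ \sqrt{1-a^2}\,z_{d-1},\ z_d+a\big)}{1+az_d}.$$
This is an automorphism of $\mathbb B$ with inverse $A_{-a}$. As $a\to1$, $A_a\to e_d$ uniformly on compact subsets of $\{z_d\ne-1\}$. Put
$$\Psi_{0,a}=z_1+\varphi_0\circ A_a .$$
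There are positive numbers $\varepsilon_a\to0$ with $|\Psi_{0,a}-z_1|\le\varepsilon_a$ on $U$.

On $\overline{\mathbb B}\setminus U$ we have $|z_1|\le\sqrt3/2$. On the part where $|z_1|<(1-b)/2$, we have $|\Psi_{0,a}|\le(1+b)/2$. The remaining part is compact and misses $\{z_d=-1\}$, so $\varphi_0\circ A_a\to0$ uniformly on it. Thus, for $a$ near $1$, Proposition 4 applies with
$$\rho=\max\{(1+b)/2,\ 9/10\},\qquad\eta=\varepsilon=\varepsilon_a .$$

Let $\Psi_a$ and $G_a$ be the resulting function and domain. Then
$$h_a:=\Psi_a\circ A_{-a}=\varphi_0+\frac{\sqrt{1-a^2}\,z_1}{1-az_d}+O(\varepsilon_a)\longrightarrow\varphi_0$$
locally uniformly in $\mathbb B$. Normalize the Riemann map $R_a:G_a\to\mathbb D$ to vanish at $h_a(0)$ and to have positive derivative there. We have $h_a(0)\to0$, and $G_a$ lies between the discs $(1\pm O(\varepsilon_a))\mathbb D$. By Carathéodory's kernel theorem, $R_a\to\mathrm{id}$ locally uniformly in $\mathbb D$.

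The functions $R_a\circ h_a\in\mathcal S(\mathbb B)$ are therefore rigid, holomorphic near $\overline{\mathbb B}$, and convergent to $\varphi_0$. This proves (b). Taking $\alpha=1$ completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** (a) The compact set $k(X)$ has closed convex hull $\mathcal P(\Omega)$. By Milman's theorem it contains the extreme points, which are dense.

(b) For $j\ge1$, consider the triples $(\varphi,\alpha,F)$ such that $F(0)=0$, $F$ is dominated by $(\alpha+\varphi)/(\alpha-\varphi)$, and $\max_{|z|\le1/2}|F|\ge1/j$. They form a closed subset of the compact space $\mathcal S\times\mathbb T\times(\mathcal P-\mathcal P)$. Projecting to $\mathcal S$ shows that the non-rigid functions form an $F_\sigma$. By Theorem 1(b), the rigid functions form a dense $G_\delta$.

Inner functions are dense in the unit ball of $H^\infty(\mathbb B)$ for locally uniform convergence [A, R4]. Composing with automorphisms of $\mathbb D$ shows that those vanishing at $0$ are dense in $\mathcal S(\mathbb B)$. They form the set $\bigcap_j\{\|\varphi\|_{H^2}>1-1/j\}$, which is a $G_\delta$ because the norm is lower semicontinuous. So the rigid inner functions form a dense $G_\delta$.

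It remains to see that a rigid $\psi=m\circ\varphi$ is irreducible. This is Forelli's observation [F2], and we include a proof. Suppose that $\psi=gh$ with $g,h:\mathbb B\to\mathbb D$ nonconstant. The functions
$$\frac{1+\psi}{1-\psi}\pm\frac{g+h}{1-\psi}=2\Big(\frac{1\mp g}{1\pm g}+\frac{1\mp h}{1\pm h}\Big)^{-1}$$
have positive real part. By minimality, $g+h\in\operatorname{span}\{1,\psi\}$. Replacing $(g,h)$ by $(ig,-ih)$ gives the same for $g-h$. So $g$ and $h$ are nonconstant affine functions of $\psi$, which contradicts $gh=\psi$. ∎

## 5. Rational extreme points and Knese's conjecture

Every rational inner $\varphi\in\mathcal S(\mathbb D^d)$ can be written as $\tilde p/p$ [R1, K]. Here $p$ has multidegree at most $n$ and no zeros in $\mathbb D^d$, the reflection $\tilde p(z)=z^n\overline{p(1/\bar z)}$ is coprime to $p$, and $\tilde p(0)=0$. Put
$$f=\frac{p+\tilde p}{p-\tilde p},\qquad\Lambda=\{\zeta\in\mathbb T^d:\ p(\zeta)=\tilde p(\zeta)\ne0\}.$$

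Let $\mathcal V$ be the real vector space of polynomials $v$ of multidegree at most $n$ with $v=\tilde v$ and $v(0)=0$. McDonald's theorem, stated and reproved in [K, §§1–2], implies that every $F$ dominated by $f$ with $F(0)=0$ equals $2v/(p-\tilde p)$ for some $v\in\mathcal V$. His description of which $v$ occur requires $p\pm v$ to have no zeros in $\mathbb D^d$. Slicing replaces this by a condition on the level set.

**Theorem 5.** *For $v\in\mathcal V$, the function $F=2v/(p-\tilde p)$ is dominated by $f$ if and only if $|v|\le|p|$ on $\Lambda$. Hence $f$ is extreme if and only if there is no nonzero $v\in\mathcal V$ with $v/p$ bounded on $\Lambda$.*

**Proof.** Call $\zeta\in\mathbb T^d$ *good* if $p(\lambda\zeta)\ne0$ for all $\lambda\in\mathbb T$. The zeros of $p$ on $\mathbb T^d$ are common zeros of the coprime polynomials $p$ and $\tilde p$, so they form a set of real dimension at most $d-2$. The good points are therefore dense.

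For good $\zeta$, the slice $\lambda\mapsto\varphi(\lambda\zeta)$ is a Blaschke product of degree $|n|=\sum n_i$. It equals $1$ at $|n|$ distinct points $x\in\mathbb T$, and its Clark measure has masses $m_x>0$ there. So
$$f(\lambda\zeta)=\sum_xm_x\frac{x+\lambda}{x-\lambda}.$$
The rational function $F(\lambda\zeta)$ is finite at infinity and has at most simple poles, all among the points $x$. On $\Lambda$, the ratio $F/f=2v/(p+\tilde p)$ equals $v/p$, which is real there. Also $F$ is purely imaginary on $\mathbb T^d$ away from its poles. Comparing residues gives
$$F(\lambda\zeta)=ic+\sum_x\frac vp(x\zeta)\,m_x\frac{x+\lambda}{x-\lambda},\qquad c\in\mathbb R .$$
So domination holds on this slice exactly when $|v/p|\le1$ at all the points $x\zeta$.

Domination on all good slices gives domination on each torus $r\mathbb T^d$, $r<1$, by continuity. It then holds on $\mathbb D^d$ by the maximum principle. For the converse, Hurwitz's theorem applied to the slices of $p-\tilde p$ shows that the points $x\zeta$ with $\zeta$ good are dense in $\Lambda$. The last assertion follows from McDonald's theorem by rescaling $v$. ∎

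For $d=2$, the level set is a finite union of analytic arcs [ABBCS, Lemma 2.5], and $p$ has finitely many zeros on it. Boundedness of $v/p$ means that, along each branch through each such zero, $v$ vanishes to at least the order of $p$. Extremality is thus decided by a finite system of real linear equations.

A polynomial $p$ as above, of bidegree $(n_1,n_2)$, is *$\mathbb T^2$-saturated* if $p$ and $\tilde p$ have $2n_1n_2$ common zeros on $\mathbb T^2$, counted with intersection multiplicity. Knese's conjecture [K, §1] states that if $f$ is extreme, then $p$ is $\mathbb T^2$-saturated and $p-\tilde p$ is irreducible. The first example below was suggested by the analogous count of contact points for extremal interlacers in [KNP].

**Proof of Theorem 3.** *An extreme point that is not saturated.* On $\mathbb T$ let
$$T(t)=|1-t|^{10}(10+t+t^{-1})\ge0 .$$
This trigonometric polynomial has degree $6$. Its coefficients at $0,\pm1,\dots,\pm6$ are
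$$2100,\quad-1728,\quad945,\quad-320,\quad54,\quad0,\quad-1 .$$
Let $\mu$ be the image of the probability measure $T/2100$ under $t\mapsto(t^2,t^{-3})$. This map parametrizes $\{z^3w^2=1\}\cap\mathbb T^2$ bijectively, and $\hat\mu(j,k)=\hat T(2j-3k)/2100$. If $j$ and $k$ have opposite signs, then $|2j-3k|$ is $5$ or at least $7$. So $\mu\in\mathcal M$.

Summing (1) gives $f+1=2p/\big(2100(1-z^3w^2)\big)$, where
$$\begin{aligned}p={}&2100+945z+54z^2-z^3\\&-w\,(320+1728z+1728z^2+320z^3)\\&+w^2(-1+54z+945z^2).\end{aligned}$$
Since $\operatorname{Re}f>0$, the polynomial $p$ has no zeros in $\mathbb D^2$. It has bidegree $(3,2)$, and inspection gives
$$p-\tilde p=2100(1-z^3w^2),\qquad p(t^2,t^{-3})=T(t).$$
So $\tilde p(0)=0$ and $f=(p+\tilde p)/(p-\tilde p)$. The irreducible polynomial $1-z^3w^2$ does not divide $p$, so $p$ and $\tilde p$ are coprime. Their only common zero on $\mathbb T^2$ is $(1,1)$. Its multiplicity is the order of vanishing of $T$ at $1$, which is $10<12$. Thus $p$ is not saturated.

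Let $v\in\mathcal V$ with $v/p$ bounded on $\Lambda$. Then $v(t^2,t^{-3})$ is a real trigonometric polynomial of degree at most $6$ that vanishes to order at least $10$ at $t=1$. So
$$v(t^2,t^{-3})=|1-t|^{10}(a+bt+\bar bt^{-1}),\qquad a\in\mathbb R .$$
The left side has no $t^5$ term, because $2j-3k\ne5$ for $0\le j\le3$ and $0\le k\le2$. Hence $a=10b$, and $v(t^2,t^{-3})=bT(t)$. Its constant term is $v_{00}+v_{32}=0$, so $b=0$. Thus $1-z^3w^2$ divides $v$. The degree bound and $v(0)=0$ give $v=0$. By Theorem 5, $f$ is extreme.

*An extreme point with reducible denominator.* Take $p=2-z^2-w^2$, the example in [ABBCS, Remark 3.2]. Then
$$p-\tilde p=2(1-zw)(1+zw),\qquad f=\frac{(1-z^2)(1-w^2)}{1-z^2w^2}.$$
On each circle $w=\pm1/z$ we have $p=2-z^2-z^{-2}$, which has double zeros at $z=1$ and $z=-1$. If $v\in\mathcal V$ and $v/p$ is bounded on $\Lambda$, it follows that
$$v(z,\pm1/z)=c_\pm(2-z^2-z^{-2}).$$
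The coefficients of $z^2$ give $c_+=c_-=-v_{20}$. Since $v_{00}=v_{22}=0$, the constant terms give $2c_\pm=\pm v_{11}$. Hence $c_\pm=0$. So $1-z^2w^2$ divides $v$, and as before $v=0$. By Theorem 5, $f$ is extreme. ∎
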